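\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ph}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[On strong universal factors]{On the classification of de Bruijn's strong universal factors}
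\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real entire function $\ph$ acts on Fourier integrals as the operator $\ph(d/dz)$. In 1950 de Bruijn called the corresponding multiplier a strong universal factor if this operator has two properties. It uniformly narrows any horizontal strip containing the zeros, and it leaves only finitely many non-real zeros when the original zeros approach the real axis. We determine all such factors. The two properties are equivalent, and they hold exactly when $\ph$ belongs to the Laguerre--P\'olya class and $\kappa=\inf_{\bR}(-\log|\ph|)''$ is positive.
\par
The number $\kappa$ also measures the narrowing: unless the strip collapses to the real axis, the square of its half-width drops by an amount between $\kappa/3$ and $\kappa$. The proof follows the zeros produced by powers of linear forms, and uses the monotonicity of their trails to construct a set of entire functions invariant under a family of second order operators.
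\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a Fourier integral
\begin{equation}\label{eq:fourier}
f(z)=\int_{-\infty}^{\infty}F(t)e^{izt}\,dt,
\end{equation}
where $F$ is integrable, $F(-t)=\overline{F(t)}$, and $F(t)=O(e^{-|t|^{b}})$ at infinity for some $b>2$. We write $\cB$ for the set of all such $f\not\equiv0$. They are real entire functions of order less than $2$. Let $\cE$ be the set of real entire functions $\ph\not\equiv0$ satisfying $|\ph(z)|\le Ce^{C|z|^2}$ for some $C$. For $\ph\in\cE$, multiplication of $F(t)$ by $\ph(it)$ replaces $f$ by
\begin{equation}\label{eq:operator}
\ph(D)f=\sum_{k\ge0}\frac{\ph^{(k)}(0)}{k!}f^{(k)},\qquad D=\frac{d}{dz}.
\end{equation}

P\'olya \cite{Po} found the \emph{universal factors}, that is, the multipliers which preserve reality of the zeros of \eqref{eq:fourier}. They correspond to the \emph{Laguerre--P\'olya class} $\LP\subset\cE$ of non-zero locally uniform limits of real polynomials with real zeros. Its elements are the products
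\begin{equation}\label{eq:LP}
\ph(z)=cz^{k}e^{\gamma z-\beta z^{2}/2}\prod_{j}\Big(1-\frac{z}{t_j}\Big)e^{z/t_j},
\end{equation}
where $c\ne0$, $\gamma$ and the $t_j$ are real, $\beta\ge0$ and $\sum t_j^{-2}<\infty$; see \cite[Ch.~VIII]{Le}.

Often, as for the Riemann $\Xi$-function, one only knows that the zeros lie in a strip $S(r)=\{|\Im z|\le r\}$. This led de Bruijn \cite{dB} to single out the multipliers which pull zeros towards the real axis.

\begin{definition}
For $\ph\in\cE$, the function $\ph(it)$ is a \emph{strong universal factor} if the following two conditions hold.
\begin{itemize}
\item[(I)] For every $r>0$ there is $r'<r$ such that, whenever the zeros of $f\in\cB$ lie in $S(r)$, those of $\ph(D)f$ lie in $S(r')$.
\item[(II)] If $f\in\cB$ has finitely many zeros outside $S(\varepsilon)$ for each $\varepsilon>0$, then $\ph(D)f$ has finitely many non-real zeros.
\end{itemize}
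\end{definition}

\begin{problem}\label{prob:main}
Determine all strong universal factors.
\end{problem}

The following has been established so far.
\begin{itemize}
\item De Bruijn \cite{dB} proved (I) and (II) for non-constant real trigonometric polynomials with real zeros, and (I) for $e^{-\beta z^2/2}$, $\beta>0$. Property (II) for the latter function was proved by Ki and Kim \cite{KK}.
\item Cardon \cite{Ca15} took up the classification of the operators that narrow strips, which he named complex zero strip decreasing operators. He showed that $\ph$ must grow at least as fast as a function of order one and positive type.
\item Br\"and\'en and Chasse \cite{BC} proved (I) for $\ph(z)=h(z)e^{i\tau z}+\overline{h(\bar z)}e^{-i\tau z}$, where $\tau>0$ and $h$ is a limit of polynomials with zeros in the closed upper half-plane. They left open whether these functions satisfy (II).
\item Cardon \cite{Ca26} has just shown that $\ph\in\LP$ admits such a representation if and only if the real intervals free of its zeros have bounded lengths. Hence bounded gaps imply (I).
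\end{itemize}

We solve Problem~\ref{prob:main} with a strategy that has some resemblance to the work of Alexandersson, Hemmingsson, Novikov, Shapiro and Tahar \cite{AHN1,AHN2} on the inverse P\'olya--Schur problem. These authors test an operator only on powers of linear forms, let the exponent vary continuously, and obtain invariant sets from the geometry of the curves described by the zeros, which they call \emph{root trails}. We borrow this term. Our test functions are powers of a linear form multiplied by one quadratic, and our invariant set consists of functions instead of points.

\subsection{Main results}

For $\ph\in\LP$ and $a\in\bR$ we set
\begin{equation}\label{eq:K}
K_\ph(a)=-\Big(\frac{\ph'}{\ph}\Big)'(a)=\beta+\sum_{\ph(t)=0}\frac1{(a-t)^2},
\qquad \kappa(\ph)=\inf_{a\in\bR}K_\ph(a).
\end{equation}
Zeros are always counted with multiplicity. The map $K_\ph:\bR\to[0,+\infty]$ is continuous. The condition $\kappa(\ph)>0$ is a uniform version of Laguerre's inequality $\ph'^2-\ph\ph''\ge0$.

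\begin{theorem}\label{thm:class}
For any $\ph\in\cE$, the following are equivalent:
\begin{enumerate}
\item $\ph$ satisfies \textup{(I)};
\item $\ph$ satisfies \textup{(II)};
\item $\ph\in\LP$ and $\kappa(\ph)>0$.
\end{enumerate}
\end{theorem}

In particular, the question of Br\"and\'en and Chasse has an affirmative answer. We will also see that bounded gaps are not necessary, even when $\beta=0$, and that Cardon's growth condition is not sufficient.

Sufficiency of (3) follows from two more precise statements. Let $\cP(r)$ consist of the real polynomials with all zeros in $S(r)$, together with $0$. Let $\omega_\ph(r)$ be the least $r'\ge0$ with $\ph(D)\cP(r)\subset\cP(r')$.

\begin{theorem}\label{thm:width}
If $\ph\in\LP$ and $\kappa=\kappa(\ph)>0$, then for every $r\ge0$
\[
\max\{r^2-\kappa,0\}\le\omega_\ph(r)^2\le\max\{r^2-\kappa/3,0\}.
\]
The upper bound also holds for $(\Im z)^2$ at each zero $z$ of $\ph(D)f$, where $f$ is any real entire function of order less than $2$ with zeros in $S(r)$ and $\ph(D)f\not\equiv0$.
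\end{theorem}

The lower bound is attained. We do not know the best constant in the upper bound, but we show that $1/3$ cannot be replaced by a number larger than $1/2$.

\begin{theorem}\label{thm:finite}
Let $\ph\in\LP$ and $\kappa=\kappa(\ph)>0$. If a real entire function $f$ of order less than $2$ has finitely many zeros outside $S(\sqrt{\kappa/3})$, then $\ph(D)f$ has finitely many non-real zeros or vanishes identically.
\end{theorem}

Thus the test functions control all polynomials, at the cost of a factor $\sqrt3$.

\begin{corollary}\label{cor:test}
Let $\ph\in\LP$ and $r>0$. If $\ph(D)$ sends $(z-u)^n(z^2+3r^2)$ to $\cP(0)$ for all $u\in\bR$ and all integers $n\ge0$, then $\ph(D)\cP(r)\subset\cP(0)$.
\end{corollary}

\subsection{Organization of the paper}

\begin{itemize}
\item Section~\ref{sec:prelim} collects standard facts, introduces the root trails and derives the necessary conditions for (I).
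\item Section~\ref{sec:local} shows that real root trails never turn back, and turns this into estimates for $K_\ph$.
\item Section~\ref{sec:invariant} constructs the invariant sets. Theorem~\ref{thm:width} and Corollary~\ref{cor:test} are proved in Section~\ref{sub:width}.
\item Section~\ref{sec:nonreal} deals with (II). Theorems~\ref{thm:finite} and~\ref{thm:class} are proved in Sections~\ref{sub:finite} and~\ref{sub:class}.
\item Section~\ref{sec:examples} contains examples.
\end{itemize}

\section{Preliminary results and basic properties of \texorpdfstring{$\ph(D)$}{phi(D)}}\label{sec:prelim}

\subsection{Continuity and duality}

\begin{lemma}\label{lem:cont}
Let $\ph_n\to\ph$ and $f_n\to f$ be locally uniformly convergent sequences of entire functions. Assume that $|\ph_n(z)|\le Ce^{C|z|^2}$ and $|f_n(z)|\le Ce^{C|z|^\rho}$, with $C$ and $0<\rho<2$ independent of $n$. Then the series \eqref{eq:operator} converge, and $\ph_n(D)f_n\to\ph(D)f$ locally uniformly.
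\end{lemma}

\begin{proof}
Cauchy's estimates on circles of radii $k^{1/2}$ and $k^{1/\rho}$ bound the $k$-th term of each series by $C_1^{k}k^{k(1/2-1/\rho)}$ on a given compact set, where $k\ge1$. This bound is summable and independent of $n$.
\end{proof}

\begin{notation}\label{not:trunc}
Let $f\not\equiv0$ be real entire of order less than $2$. By Hadamard's theorem,
\[
f(z)=cz^ke^{sz}\prod_{u\ne0,\ f(u)=0}\Big(1-\frac zu\Big)e^{z/u},\qquad \sum|u|^{-\rho}<\infty,
\]
with $c,s\in\bR$ and some $\rho\in(1,2)$. The \emph{truncation} $f_{[n]}$ is obtained by omitting the factors with $|u|>n$. It is a real polynomial times $e^{s_nz}$ with $s_n\in\bR$. Since $|(1-\zeta)e^\zeta|\le e^{C|\zeta|^\rho}$, Lemma~\ref{lem:cont} applies to $f_{[n]}\to f$.
\end{notation}

We denote the variable of $\ph$ by $a$ and put $\partial=d/da$. For a polynomial $p$ we have
\begin{equation}\label{eq:dual}
e^{-az}\ph(D)\big[e^{az}p(z)\big]=\ph(a+D)p(z)=p(z+\partial)\ph(a),
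\end{equation}
since all three expressions equal $\sum_k\ph^{(k)}(a)p^{(k)}(z)/k!$. So the roles can be exchanged, with $p$ acting on $\ph$. Formula \eqref{eq:dual} remains valid when $p$ is a polynomial times $e^{sz}$, if $e^{s\partial}$ is read as translation by $s$. By Lemma~\ref{lem:cont} applied to Taylor polynomials, its first equality holds for all $p$ of exponential type.

\subsection{Pick functions}

By a \emph{Pick function} we mean a meromorphic function $W$ on $\bC$ which is real on $\bR$, and is holomorphic with $\Im W\ge0$ in the upper half-plane. Real constants are allowed. By Chebotarev's theorem \cite[Ch.~VII, \S1]{Le}, these are exactly the functions
\begin{equation}\label{eq:pick}
W(a)=\alpha a+\alpha_0+\sum_{s}w_s\Big(\frac1{s-a}-\frac{s}{1+s^2}\Big),
\end{equation}
where $s$ runs over a closed discrete subset of $\bR$, $\alpha_0\in\bR$, $w_s\ge0$, $\sum w_s/(1+s^2)<\infty$, and $\alpha=\lim_{y\to\infty}W(iy)/(iy)\ge0$. We call $\alpha$ the \emph{slope} and the $w_s$ the \emph{weights}. A Pick function is non-decreasing between its poles. If it is not identically zero, its zeros are real and $-1/W$ is again a Pick function. Termwise differentiation gives
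\begin{equation}\label{eq:schwarz}
|W'(a)|\le\frac{|W(a)|}{|\Im a|},\qquad |W''(a)|\le\frac{2|W(a)|}{|\Im a|^2}\qquad(a\notin\bR).
\end{equation}

For $\ph\in\LP$, the function $W_\ph=-\ph'/\ph$ is a Pick function. Its slope is $\beta$, its weights are the multiplicities of the zeros of $\ph$, and $W_\ph'=K_\ph$ on $\bR$.

\subsection{Root trails}

Let $\ph\in\LP$, $a\in\bR$ and $\ph(a)\ne0$. As $n\to\infty$, the test polynomials $(1+az/n)^n(z^2+\mu)$ tend to $e^{az}(z^2+\mu)$. By \eqref{eq:dual}, the image of this limit under $\ph(D)$ is $e^{az}$ times
\begin{equation}\label{eq:quad}
\big((z+\partial)^2+\mu\big)\ph(a)=\ph(a)\Big(\big(z-W_\ph(a)\big)^2+\mu-K_\ph(a)\Big).
\end{equation}

\begin{definition}
The \emph{root trails of $\ph$ at level $\mu$} are the two curves
\[
z_\pm(a)=W_\ph(a)\pm\sqrt{K_\ph(a)-\mu}
\]
formed by the zeros of \eqref{eq:quad}.
\end{definition}

Hence $\kappa(\ph)$ is the highest level at which both trails stay on the real axis.

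\begin{proposition}\label{prop:necessary}
Let $\ph\in\cE$.
\begin{enumerate}
\item If $\ph(D)\cP(0)\subset\cP(0)$, then $\ph\in\LP$.
\item If $\ph\in\LP$ and $\ph(D)$ sends all polynomials $(z-u)^n(z^2+r^2)$, $u\in\bR$, $n\ge0$, to $\cP(r')$, then $r'^2\ge r^2-\kappa(\ph)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first claim is classical. Reversing $\ph(D)z^n$ and rescaling, we obtain the polynomials $\sum_k\binom nk\ph^{(k)}(0)(z/n)^k\in\cP(0)$, and they converge locally uniformly to $\ph$. In the second claim, Lemma~\ref{lem:cont} and Hurwitz's theorem show that the root trails at level $r^2$ lie in $S(r')$. So $r^2-K_\ph(a)\le r'^2$ for all $a\in\bR$.
\end{proof}

\section{Local analysis of root trails}\label{sec:local}

In this section and the next one we fix $\lambda>0$ and study the set
\[
\cK_\lambda=\{\ph\in\LP:\ \kappa(\ph)\ge\lambda\}.
\]
It is preserved by real translations and by multiplication by $ce^{xa}$ with $c,x\in\bR$, $c\neq0$. Each of its elements has $\beta>0$ or infinitely many zeros, since otherwise $K_\ph$ tends to $0$ at infinity.

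\subsection{Monotonicity}

\begin{lemma}\label{lem:pick}
Let $\ph\in\cK_\lambda$, $x\in\bR$ and $0\le\mu<\lambda$. Then the functions
\[
\chi=(\partial+x)\ph,\qquad \psi=\big((\partial+x)^2+\mu\big)\ph
\]
belong to $\LP$, and $-\psi/\chi$ is a Pick function.
\end{lemma}

\begin{proof}
Replacing $\ph$ by $e^{xa}\ph$, we may take $x=0$. Then $\chi=\ph'\not\equiv0$ lies in $\LP$ by Rolle's theorem, and
\[
-\frac{\psi}{\chi}=W_\chi-\mu V,\qquad\text{where } V=\frac{\ph}{\chi}=-\frac1{W_\ph}.
\]
The Pick function $V$ has slope $0$, because
\[
y\,\Im W_\ph(iy)=\beta y^2+\sum_{\ph(t)=0}\frac{y^2}{t^2+y^2}\longrightarrow\infty\qquad(y\to\infty).
\]
Its poles are the zeros $s$ of $W_\ph$, and its weight at $s$ is $1/K_\ph(s)\le1/\lambda$. Each such $s$ is a zero of $\chi$, so the weight of $W_\chi$ at $s$ is at least $1$. Therefore $\Pi=W_\chi-\mu V$ has the form \eqref{eq:pick} with non-negative slope and weights.

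Let $\Pi_N$ be the partial sums of \eqref{eq:pick} for $\Pi$. They are rational functions with real zeros, or vanish identically, and their poles are simple and lie among the zeros of $\chi$. Thus $\chi\Pi_N\in\LP\cup\{0\}$. These functions converge to $-\psi$ locally uniformly off the zeros of $\chi$, hence everywhere by the maximum principle. So $\psi\in\LP\cup\{0\}$. Finally, if $\ph''+\mu\ph\equiv0$, then $\ph$ is affine or a sinusoid, and $\kappa(\ph)=\mu<\lambda$. This is excluded.
\end{proof}

\begin{remark}
In the language of \cite{AHN2}, the lemma says that the associated rays of the vector field $(\chi/\psi)\partial_a$ issuing from non-real points avoid $\bR$. This is the ray condition which characterizes invariant sets there.
\end{remark}

\begin{proposition}\label{prop:mono}
Let $\ph\in\cK_\lambda$ and $K=K_\ph$. At each real point where $\ph\ne0$,
\begin{equation}\label{eq:mono}
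K'^{\,2}\le4K^2(K-\lambda).
\end{equation}
Consequently, at any level $\mu<\lambda$ the root trails are real and distinct, and $z_\pm'>0$.
\end{proposition}

\begin{proof}
Keep the notation of Lemma~\ref{lem:pick} and put $X=x-W_\ph=\chi/\ph$, so that $X'=-K$. By \eqref{eq:quad}, $-\psi/\chi=-X+(K-\mu)/X$. This function is non-decreasing, so
\[
KX^2+K'X+K(K-\mu)\ge0
\]
wherever $X\ne0$. At a fixed point $a$, the number $X$ takes all real values as $x$ varies. Hence the discriminant of this trinomial is non-positive, and letting $\mu\to\lambda$ gives \eqref{eq:mono}. The last claim follows from $z_\pm'=K\pm K'/(2\sqrt{K-\mu})$.
\end{proof}

\begin{corollary}\label{cor:linear}
For every $x\in\bR$, the operator $\partial+x$ maps $\cK_\lambda$ to itself.
\end{corollary}

\begin{proof}
Since $\chi=X\ph$, at the points where $\ph\chi\ne0$ we have
\[
K_\chi=K+\frac{K'}{X}+\frac{K^2}{X^2}\ge K-\frac{K'^{\,2}}{4K^2}\ge\lambda.
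\]
The inequality extends to $\bR$ by continuity.
\end{proof}

\subsection{Removing a zero}

The constant $1/3$ originates in the next statement.

\begin{lemma}\label{lem:remove}
If $\ph\in\cK_\lambda$ and $\ph(t)=0$, then $K_\ph(a)-(a-t)^{-2}\ge\lambda/3$ for all real $a\ne t$.
\end{lemma}

\begin{proof}
The function $\theta=\arcsin\sqrt{\lambda/K_\ph}$ is continuous on $\bR$, takes values in $[0,\pi/2]$ and vanishes at $t$. By \eqref{eq:mono}, $|\theta'|\le\sqrt\lambda$ wherever $0<\theta<\pi/2$. Hence $\theta(a)\le y$, where $y=\sqrt\lambda\,|a-t|$. If $y\le\pi/2$, we get
\[
K_\ph(a)-\frac1{(a-t)^2}\ge\lambda\Big(\frac1{\sin^2y}-\frac1{y^2}\Big)\ge\frac\lambda3.
\]
If $y>\pi/2$, the left side is at least $\lambda(1-4/\pi^2)>\lambda/3$.
\end{proof}

\begin{proposition}\label{prop:third}
For $x\in\bR$ and $0\le\mu<\lambda$, the operator $(\partial+x)^2+\mu$ maps $\cK_\lambda$ to $\cK_{\lambda/3}$.
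\end{proposition}

\begin{proof}
Let $\chi$, $\psi$ and $\Pi=-\psi/\chi$ be as in Lemma~\ref{lem:pick}. Take $a\in\bR$ with $\chi(a)\psi(a)\ne0$, and let $\ell\in(0,\infty]$ be the distance from $a$ to the zeros of $\chi$. We claim that
\begin{equation}\label{eq:interlace}
K_\chi(a)-K_\psi(a)=(\log|\Pi|)''(a)\le\ell^{-2}.
\end{equation}
Passing to partial sums, it suffices to prove the inequality when $\Pi$ is a non-constant rational Pick function, finite and non-zero at $a$, whose finite poles are at distance at least $\ell$ from $a$. The zeros and poles of such a function are simple and alternate on the circle $\bR\cup\{\infty\}$. Let $v_1<\dots<v_{2k}$ be their images under $s\mapsto1/(s-a)$. Then $(\log|\Pi|)''(a)$ is the sum of $v_j^2$ over the poles minus the same sum over the zeros. One of $v_1,v_{2k}$ comes from a pole. After changing all signs if necessary, it is $v_{2k}$, and
\[
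(\log|\Pi|)''(a)=\sum_{j=1}^k\int_{v_{2j-1}}^{v_{2j}}2v\,dv\le v_{2k}^2\le\ell^{-2}.
\]
This proves \eqref{eq:interlace}. By Corollary~\ref{cor:linear}, $\chi\in\cK_\lambda$. Lemma~\ref{lem:remove} now gives $K_\psi(a)\ge K_\chi(a)-\ell^{-2}\ge\lambda/3$. The remaining points $a$ are covered by continuity.
\end{proof}

\section{Invariant sets and narrowing of strips}\label{sec:invariant}

\subsection{Invariance of \texorpdfstring{$\cK_\lambda$}{K}}

Each use of Proposition~\ref{prop:third} costs a factor $3$, so iterating it gives nothing uniform in the degree. Commuting two operators transfers the loss from $\lambda$ to $\mu$, where it is incurred only once.

\begin{theorem}\label{thm:invariant}
For $x\in\bR$ and $0\le\mu\le\lambda/3$, the operator $(\partial+x)^2+\mu$ maps $\cK_\lambda$ to itself.
\end{theorem}

\begin{proof}
Let $\ph\in\cK_\lambda$. Fix $\nu\in(0,\lambda)$ and a real point $a$ with $\ph(a)\ne0$. For $x,y\in\bC$ put
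\[
\psi_x=\big((\partial+x)^2+\mu\big)\ph,\qquad \eta_y=\big((\partial+y)^2+\nu\big)\ph,
\]
and consider the real polynomial
\[
H(x,y)=\big((\partial+x)^2+\mu\big)\eta_y(a)=\big((\partial+y)^2+\nu\big)\psi_x(a).
\]
Let $z_\pm$ be the root trails of $\ph$ at level $\nu$. Near $a$ we have $\eta_y=\ph\cdot(y-z_+)(y-z_-)$.

\emph{Step 1: $H(x,y)\ne0$ if $\Im x>0$ and $y\in\bR$.} By Proposition~\ref{prop:third}, $\eta_y\in\cK_{\lambda/3}$. If $\eta_y(a)\neq0$, then \eqref{eq:quad} and $\mu\le\lambda/3$ show that $H(\cdot,y)$ has two real zeros. If $\eta_y(a)=0$, then $y$ is one of the two distinct numbers $z_\pm(a)$, and $\eta_y'(a)\ne0$ because $z_\pm'(a)>0$. In this case $H(\cdot,y)$ is a real polynomial of degree exactly one.

\emph{Step 2: if $\Im x>0$, both zeros of $H(x,\cdot)$ lie in the lower half-plane.} The coefficient of $y^2$ is $\psi_x(a)$. By \eqref{eq:quad} it does not vanish for non-real $x$. So, by Step 1, the number of zeros of $H(x,\cdot)$ in the lower half-plane is the same for all $x$ with $\Im x>0$. As $x\to\infty$,
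\[
x^{-2}H(x,y)=\eta_y(a)+\frac2x\,\eta_y'(a)+O(|x|^{-2}).
\]
By the implicit function theorem the two zeros are
\[
z_\pm(a)+\frac{2z_\pm'(a)}{x}+O(|x|^{-2}).
\]
Since $z_\pm'(a)>0$, both have negative imaginary part when $x=iv$ and $v>0$ is large.

\emph{Step 3.} Let $x$ be real with $\psi_x(a)\ne0$. By Step 2 and continuity, the zeros of the real quadratic $H(x,\cdot)$ lie in the closed lower half-plane, so they are real. We know from Lemma~\ref{lem:pick} that $\psi_x\in\LP$, and \eqref{eq:quad} applied to $\psi_x$ gives $K_{\psi_x}(a)\ge\nu$. For fixed $x$ this holds for all $a$ outside a discrete set and for all $\nu<\lambda$. Hence $\psi_x\in\cK_\lambda$.
\end{proof}

\subsection{The width of the new strip}\label{sub:width}

\begin{proposition}\label{prop:stable}
Let $\ph\in\cK_\lambda$, $\Im a<0$ and $\sigma\ge0$. Let each of $q_1,\dots,q_N$ be either $q_j(w)=w$ or $q_j(w)=w^2+\mu_j$ with $0\le\mu_j\le\lambda/3+\sigma^2$. Then
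\[
G(z_1,\dots,z_N)=q_1(z_1+\partial)\cdots q_N(z_N+\partial)\,\ph(a)
\]
does not vanish when $\Im z_j>\sigma$ for all $j$.
\end{proposition}

\begin{proof}
Suppose first that $\sigma=0$. For real $z_1,\dots,z_N$, Corollary~\ref{cor:linear} and Theorem~\ref{thm:invariant} show that $G$ is the value of an element of $\cK_\lambda$ at the non-real point $a$. So $G\ne0$ on $\bR^N$. For $x\in\bR^N$ and $v\in(0,\infty)^N$, the polynomial $g(\tau)=G(x+\tau v)$ therefore has no real zeros. Its degree is exactly $d=\sum\deg q_j$, since $\ph(a)\ne0$. Hence the number of its zeros in the upper half-plane does not depend on $x$, $v$ or the $\mu_j\in[0,\lambda/3]$.

To compute this number, move all $\mu_j$ to $0$ and regard each square as two linear factors. Then move $v$ and $x$ so that $g(\tau)=\ph(a+D)p(\tau)$ with $p(\tau)=\prod_{j=1}^d(\tau-jM)$. As $M\to\infty$, the polynomial $p(jM+\tau)/p'(jM)$ tends to $\tau$. So $g$ has a zero $jM+W_\ph(a)+o(1)$ for each $j$. Since $\Im W_\ph(a)<0$, all $d$ zeros lie in the lower half-plane. Thus $G(x+iv)\ne0$ for all admissible parameters.

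For $\sigma>0$, start with $\min\{\mu_j,\lambda/3\}$ in place of $\mu_j$, and restore the values $\mu_j$ one at a time. Increasing $\mu_j$ by $c\in[0,\sigma^2]$ replaces $G$ by $G+\frac c2\,\partial^2G/\partial z_j^2$. Fix the other variables in the half-planes already obtained for them. Then $G$ is a polynomial of degree at most $2$ in $z_j$ without zeros in $\Im z_j>0$. If its degree is less than $2$, it does not change. Otherwise it is $A(z_j-\zeta_1)(z_j-\zeta_2)$ with $\Im\zeta_1,\Im\zeta_2\le0$, and it becomes $A\big((z_j-\zeta_1)(z_j-\zeta_2)+c\big)$. This is non-zero for $\Im z_j>\sigma$, because there $|z_j-\zeta_1||z_j-\zeta_2|>\sigma^2\ge c$.
\end{proof}

\begin{corollary}\label{cor:narrow}
Let $\ph\in\cK_\lambda$, $s\in\bR$, $p\in\cP(r)$ and $\sigma=\sqrt{\max\{r^2-\lambda/3,0\}}$. Then $\ph(s+D)p\in\cP(\sigma)$. If moreover $\sigma=0$ and $\ph(s+D)p\not\equiv0$, then
\begin{equation}\label{eq:ratio}
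\Im\frac{\ph(s+D)[zp]}{\ph(s+D)p}\ge\Im z\qquad\text{for }\Im z>0.
\end{equation}
\end{corollary}

\begin{proof}
Up to a constant factor, $p(z)=\prod q_j(z-x_j)$ with $x_j\in\bR$ and $q_j$ as in Proposition~\ref{prop:stable}. By \eqref{eq:dual}, $\ph(a+D)p$ has no zeros in $\Im z>\sigma$ when $\Im a<0$ and $p\ne0$. Let $a\to s$. The first claim follows from Hurwitz's theorem and the reality of $\ph(s+D)p$.

Now let $\sigma=0$, $\Im z>0$ and $\Im u<\Im z$. One more linear factor, with variable $z-u$, shows that $\ph(a+D)[(z-u)p]$ does not vanish at $z$. So the quotient in \eqref{eq:ratio}, with $a$ in place of $s$, differs from every such $u$. Let $a\to s$ again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width} and Corollary~\ref{cor:test}]
The lower bound is Proposition~\ref{prop:necessary}(2). The upper bound is Corollary~\ref{cor:narrow} with $\lambda=\kappa$ and $s=0$. For an entire function $f$, the same corollary with $s=s_n$ applies to the truncations $f_{[n]}$, by \eqref{eq:dual}. We conclude by Lemma~\ref{lem:cont} and Hurwitz's theorem.

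Under the hypothesis of Corollary~\ref{cor:test}, Proposition~\ref{prop:necessary}(2) gives $\kappa(\ph)\ge3r^2$. Hence $\omega_\ph(r)=0$.
\end{proof}

\section{Non-real zeros}\label{sec:nonreal}

\subsection{An estimate far from the origin}

Zeros of $f$ outside $S(\sqrt{\lambda/3})$ correspond to quadratic operators which need not preserve $\cK_\lambda$. The following lemma will show that finitely many of them can only cause harm in a bounded region.

\begin{lemma}\label{lem:far}
Let $\ph\in\cK_\lambda$, and let $h\not\equiv0$ be a real entire function of order less than $2$ with zeros in $S(\sqrt{\lambda/3})$. For every $L>0$ there is $Z$ with the following property. For all $n$ and all real $z$ with $|z|>Z$, the function $\Psi=h_{[n]}(z+\partial)\ph$ satisfies
\[
\Psi(0)\ne0\ \text{ and }\ |W_\Psi(0)|\ge|z|/2\quad\Longrightarrow\quad K_\Psi(0)\ge L.
\]
\end{lemma}

\begin{proof}
The function $\Psi$ is obtained from $\ph$ by applying the factors of $h_{[n]}(z+\partial)$ in any order. All intermediate functions lie in $\cK_\lambda$, by Corollary~\ref{cor:linear} and Theorem~\ref{thm:invariant}. Let $\beta$ be the slope of $W_\ph$. Fix $\delta>0$ with $\delta(L+\beta)\le1/4$, and put $A=\delta|z|$ and $a_0=iA$. We will prove that
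\begin{equation}\label{eq:far}
|W_\Psi(a_0)|\le\beta A+o(|z|)\qquad(|z|\to\infty).
\end{equation}
Here and below, estimates are uniform in $n$, and constants may depend on $\ph$, $h$, $\lambda$ and $\delta$. This suffices. Indeed, comparing the series termwise gives $|W_\Psi(a_0)-W_\Psi(0)|\le AK_\Psi(0)$. If $K_\Psi(0)<L$, then \eqref{eq:far} yields $|W_\Psi(0)|\le|z|/4+o(|z|)$, which is less than $|z|/2$ for large $|z|$.

The initial function satisfies $|W_\ph(a_0)|=\beta A+o(|z|)$. We apply the factors in three groups.

\emph{Distant zeros.} Take a zero $u=x+iy$ of $h_{[n]}$ with $|u|>8|z|$, together with $\bar u$ if $y\ne0$. Put $k=1$ if $y=0$ and $k=2$ otherwise. Let $\psi$ be the current function and $W=W_\psi$, and assume that $|W(a_0)|\le|z|$. Up to a constant, the corresponding factors of the Hadamard product, with their exponentials, turn $\psi$ into $\tilde\psi(a)=(E\psi)(a+\xi)$, where
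\[
\xi=\frac{kx}{|u|^2},\qquad Y=z-x-W,\qquad
E=\begin{cases}Y,&k=1,\\ Y^2+y^2-W',&k=2.\end{cases}
\]
For large $|z|$ we have $|x|\ge7|z|$ and $\xi=k/x+O(|x|^{-3})$. By \eqref{eq:schwarz}, on the segment from $a_0$ to $a_1=a_0+\xi$ we have $|W|\le2|z|$, $W'=O(1)$ and $W''=O(1)$. In particular $|Y+x|\le3|z|$ and $|Y|\ge|x|/2$ there. Hence
\begin{align*}
\frac{E'}{E}(a_1)&=-\frac{kW'(a_1)}{Y(a_1)}+O(x^{-2})=\frac{kW'(a_1)}{x}+O\big(|z|x^{-2}\big),\\
W(a_1)&=W(a_0)+\frac{kW'(a_1)}{x}+O(x^{-2}).
\end{align*}
The main terms cancel in $W_{\tilde\psi}(a_0)=W(a_1)-(E'/E)(a_1)$, and we get
\[
W_{\tilde\psi}(a_0)=W(a_0)+O\big(|z||u|^{-2}\big).
\]
Since $\sum_{|u|>8|z|}|u|^{-2}\to0$, these errors add up to $o(|z|)$. As $\beta A\le|z|/4$, the assumption $|W(a_0)|\le|z|$ holds by induction at every step once $|z|$ is large.

\emph{The other zeros.} With $\rho<2$ as in Notation~\ref{not:trunc}, there are $O(|z|^\rho)$ zeros with $|u|\le8|z|$. We apply their linear and quadratic factors, without exponentials. By Lemma~\ref{lem:pick}, each of them multiplies the current function, up to a constant, by one or two non-zero Pick functions. By \eqref{eq:schwarz}, this changes $W(a_0)$ by at most $2/A$. The total change is $O(|z|^{\rho-1})=o(|z|)$.

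\emph{The remaining exponential.} It acts as a real translation by a number $\xi$ with
\[
|\xi|\le|s|+\sum_{0<|u|\le8|z|}|u|^{-1}=O(|z|^{\rho-1}).
\]
By \eqref{eq:schwarz}, it multiplies $|W(a_0)|$ by at most $e^{|\xi|/A}=1+o(1)$. This proves \eqref{eq:far}.
\end{proof}

\subsection{Bounding the number of non-real zeros}\label{sub:finite}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Put $\lambda=\kappa$ and write $f=Pg$, where $P$ is a monic real polynomial of degree $d$ and the zeros of $g$ lie in $S(\sqrt{\lambda/3})$. By Theorem~\ref{thm:width} we may assume that $d\ge2$.

The monic polynomials $Q$ of degree $d-1$ with simple real zeros span all polynomials of degree less than $d$. If $\ph(D)[Qg]\equiv0$ for all of them, then $\ph(D)f=\ph(D)[z^dg]$, and Theorem~\ref{thm:width} applies again. Otherwise fix such a $Q$ with $\ph(D)[Qg]\not\equiv0$. Let $t_1,\dots,t_{d-1}$ be its zeros and put $Q_j=Q/(z-t_j)$. There are real numbers $c,c_j$ such that
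\[
P=(z+c)Q+\sum_jc_jQ_j.
\]
Choose $L>\sum|c_j|$. Choose $Z>2\max|t_j|+2$ so that Lemma~\ref{lem:far} holds for each $h=Q_jg$.

For a polynomial $q$, write $T_nq=\ph(D)[q\,g_{[n]}]$. It tends to $\ph(D)[qg]$ as $n\to\infty$. For large $n$ we have $Q_jg_{[n]}=(Q_jg)_{[n]}$ and $T_nQ\not\equiv0$. Moreover, by Hurwitz's theorem, $T_nQ$ has at most $N$ zeros in $[-Z,Z]$, where $N$ does not depend on $n$. Fix such an $n$ and consider the rational function
\[
R=\frac{T_nP}{T_nQ}=\Pi+c+\sum_jc_j\Pi_j,\qquad \Pi=\frac{T_n[zQ]}{T_nQ},\quad \Pi_j=\frac{T_nQ_j}{T_nQ}.
\]
By \eqref{eq:ratio}, $\Pi$ is a Pick function of slope at least $1$. The same is true of $X_j=1/\Pi_j$, unless $\Pi_j\equiv0$. So each $\Pi_j$ has simple real poles and vanishes at infinity, and
\[
R(z)=\alpha z+\alpha_0+\sum_{i=1}^k\frac{w_i}{b_i-z},
\]
where $\alpha>0$, $\alpha_0\in\bR$, the $w_i$ are real and non-zero, and the $b_i$ are distinct real zeros of $T_nQ$.

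We claim that $w_i>0$ whenever $|b_i|>Z$. Let $b$ be a pole of $\Pi_j$ with $|b|>Z$. Let $z\ne b$ be real and close to $b$, and put $\Psi=(Q_jg_{[n]})(z+\partial)\ph$. By \eqref{eq:dual}, $T_n[qQ_j](z)=q(z+\partial)\Psi(0)$ for every polynomial $q$. Taking $q(w)=1$, $w-t_j$ and $(w-t_j)^2$, we find that $\Psi(0)\ne0$ and
\[
X_j(z)=z-t_j-W_\Psi(0),\qquad \Pi(z)-t_j=X_j(z)-K_\Psi(0)\,\Pi_j(z).
\]
As $z\to b$ we have $X_j(z)\to0$. So $|W_\Psi(0)|\ge|z|/2$, and $K_\Psi(0)\ge L$ by Lemma~\ref{lem:far}. Multiplying the second identity by $z-b$ and letting $z\to b$, we obtain
\[
|\Res_b\Pi|\ge L\,|\Res_b\Pi_j|.
\]
By the choice of $L$, at each pole of $R$ outside $[-Z,Z]$ its residue has the sign of the residue of $\Pi$. This proves the claim.

Thus at most $N$ of the $w_i$ are negative. The poles divide $\bR$ into $k+1$ intervals, and on all but at most $2N$ of them $R$ runs from $-\infty$ to $+\infty$. Since $R$ has $k+1$ zeros, at most $2N$ of them are non-real. The zeros of $T_nQ$ are real by Corollary~\ref{cor:narrow}, so $T_nP$ has at most $2N$ non-real zeros. By Hurwitz's theorem the same holds for the limit $\ph(D)f$, unless it vanishes identically.
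\end{proof}

\subsection{Producing infinitely many non-real zeros}

We call an entire function \emph{non-hyperbolic} if it has a non-real zero and does not vanish identically. By Hurwitz's theorem this condition is open for locally uniform convergence.

\begin{lemma}\label{lem:test}
Let $\ph\in\LP$ and $\kappa(\ph)=0$. Let $\Theta\not\equiv0$ be a real entire function of exponential type and let $\varepsilon>0$. Then $\ph(D)[h\Theta]$ is non-hyperbolic for some $h\in\cP(\varepsilon)$.
\end{lemma}

\begin{proof}
Take real $a_j$ with $K_\ph(a_j)\to0$. Here $\beta=0$, so
\[
\ph_j(w):=e^{W_\ph(a_j)w}\,\frac{\ph(a_j+w)}{\ph(a_j)}=\prod_{\ph(t)=0}\Big(1-\frac{w}{t-a_j}\Big)e^{w/(t-a_j)}.
\]
Since $|(1-\zeta)e^\zeta|\le e^{|\zeta|^2/2}$, we have $|\ph_j(w)|\le e^{K_\ph(a_j)|w|^2/2}$. Together with $\ph_j(0)=1$, this gives $\ph_j\to1$. Put $g=(z^2+\varepsilon^2)\Theta$. By Lemma~\ref{lem:cont}, $\ph_j(D)g$ is non-hyperbolic for some $j$. So is
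\[
\ph(D)[e^{a_jz}g](z)=\ph(a_j)\,e^{a_jz}\,(\ph_j(D)g)\big(z-W_\ph(a_j)\big).
\]
By Lemma~\ref{lem:cont} again, $h=(1+a_jz/n)^n(z^2+\varepsilon^2)$ works for large $n$.
\end{proof}

\begin{proposition}\label{prop:infinite}
Let $\ph\in\cE$. If $\ph\notin\LP$, or if $\ph\in\LP$ and $\kappa(\ph)=0$, then \textup{(II)} fails.
\end{proposition}

\begin{proof}
We construct $f=\prod_{n\ge1}B_n$, where
\[
B_n(z)=\frac{h_n(z-x_n)}{h_n(-x_n)}\Big(\frac{\sin\delta_nz}{\delta_nz}\Big)^{d_n},\qquad h_n\in\cP(1/n),\quad d_n=\deg h_n+2.
\]
The $\delta_n$ are decreasing negative powers of $5$ with $d_n\delta_n\le2^{-n}$, and $x_n>0$ satisfies $\delta_nx_n\equiv\pi/2\pmod{2\pi}$. Then $\delta_jx_n\equiv\pi/2\pmod{2\pi}$ for all $j\le n$. We write
\[
f_n=B_1\cdots B_n,\qquad \Theta_n(z)=\prod_{j\le n}\cos^{d_j}(\delta_jz),\qquad f_0=\Theta_0=1.
\]

At step $n$ we first choose $h_n$ so that $\ph(D)[h_n\Theta_{n-1}]$ is non-hyperbolic. Then, using Lemma~\ref{lem:cont}, we take $\delta_n$ so small that $\ph(D)[h_n\Theta_n]$ is non-hyperbolic. If $\ph\in\LP$, the polynomial $h_n$ is provided by Lemma~\ref{lem:test}. If $\ph\notin\LP$, Proposition~\ref{prop:necessary}(1) provides $h_1\in\cP(0)$, and afterwards we may keep $h_n=h_{n-1}$.

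Next we let $x_n\to\infty$ in its residue class. For real $\xi$ and large $x_n$ we have $|h_n(\xi-x_n)/h_n(-x_n)|\le(1+2|\xi|/x_n)^{d_n-2}$. So, for large $x_n$,
\begin{equation}\label{eq:Bn}
|B_n(\xi)|\le(1+2^{-n})\min\{1,(\delta_n\xi)^{-2}\}\qquad(\xi\in\bR).
\end{equation}
The exponential type of $B_n$ is at most $2^{-n}$. By the Phragm\'en--Lindel\"of principle, $f_n$ belongs to the set $\mathcal N$ of entire functions bounded by $e^{1+|z|}$. Note that $\ph(D)$ is continuous on $\mathcal N$, by Lemma~\ref{lem:cont}.

Up to a non-zero constant, $f_n(x_n+z)$ equals
\[
h_n(z)\,\Theta_n(z)\Big(\frac{x_n}{x_n+z}\Big)^{d_1+\dots+d_n}\prod_{j<n}\frac{h_j(x_n-x_j+z)}{h_j(x_n-x_j)}.
\]
This entire function tends to $h_n\Theta_n$ as $x_n\to\infty$. It is bounded by $Ce^{C|z|}$ uniformly for large $x_n$. Indeed, $|x_n/(x_n+z)|\le1+|z|$ when $|x_n+z|\ge1$, and the maximum principle covers the remaining disk. By Lemma~\ref{lem:cont}, for large $x_n$ the function $\ph(D)f_n$ has an isolated non-real zero with real part greater than $n$. We fix a closed neighborhood $\mathcal V_n$ of $f_n$ in $\mathcal N$ all of whose elements share this property.

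Finally, $B_n$ is as close to $1$ as we wish on any given disk, provided $\delta_n$ is small and then $x_n$ is large. So we can also require that $|B_n-1|\le2^{-n}$ on $|z|\le n$, and that $f_n$ lies in the interior of $\mathcal V_1\cap\dots\cap\mathcal V_{n-1}$.

The product $f$ converges, lies in every $\mathcal V_n$, and satisfies $f(0)=1$. Hence $\ph(D)f$ has infinitely many non-real zeros. By \eqref{eq:Bn}, $f(\xi)=O(\xi^{-2})$ on $\bR$. By the Paley--Wiener theorem, $f$ has the form \eqref{eq:fourier} with $F$ continuous and supported in $[-1,1]$, so $f\in\cB$. Its non-real zeros are those of the polynomials $h_n(z-x_n)$, and only finitely many of them lie outside any given $S(\varepsilon)$.
\end{proof}

\subsection{Classification of strong universal factors}\label{sub:class}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
For $f\in\cB$, the function $\ph(D)f$ is the Fourier integral of $\ph(it)F(t)$, so it does not vanish identically. Thus (3) implies (1) by Theorem~\ref{thm:width}, and (3) implies (2) by Theorem~\ref{thm:finite}. Proposition~\ref{prop:infinite} shows that (2) implies (3).

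Assume (1), and let $r'<r$ be as in (I). For $0\ne p\in\cP(r)$ and $\delta>0$, the function $p(z)\big(\sin\delta z/(\delta z)\big)^{\deg p+2}$ belongs to $\cB$ and has its zeros in $S(r)$. Letting $\delta\to0$, we get $\ph(D)\cP(r)\subset\cP(r')$ from Lemma~\ref{lem:cont} and Hurwitz's theorem. Since $r>0$ is arbitrary, $\ph(D)$ preserves $\cP(0)$. Proposition~\ref{prop:necessary} now gives $\ph\in\LP$ and $\kappa(\ph)\ge r^2-r'^2>0$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Gaps and growth}

Consider
\[
\ph(z)=\prod_{k\ge1}\Big(1-\frac{z^2}{k^4}\Big)^{k^2}\in\LP.
\]
If $(k-1)^2\le|a|\le k^2$, then $K_\ph(a)\ge k^2/(2k-1)^2>1/4$. So $\ph(it)$ is a strong universal factor. This function has no Gaussian factor and its gaps are unbounded. Hence the sufficient conditions of \cite{dB,BC,Ca26} recalled in the introduction apply neither to $\ph$ nor to any of its factors in $\LP$.

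In the other direction, $\ph=1/\Gamma\in\LP$ has order one and maximal type, and about $r$ zeros in $[-r,r]$. But $K_\ph(a)=\sum_{k\ge0}(a+k)^{-2}$ tends to $0$ as $a\to+\infty$. So both (I) and (II) fail.

\subsection{The constants in Theorem~\ref{thm:width}}

For $\ph=\cos\tau z$ and $\ph=e^{-\tau^2z^2/2}$ we have $\kappa(\ph)=\tau^2$. In both cases de Bruijn \cite{dB} proved that $\omega_\ph(r)^2\le\max\{r^2-\tau^2,0\}$, so the lower bound of Theorem~\ref{thm:width} is attained. It is not attained in general.

\begin{proposition}
Let $\ph(z)=\cos z+c$ with $0<c<1$. Then $\kappa(\ph)=1/(1+c)$, and $\omega_\ph(r)>0$ whenever $r^2>1/2$. Consequently, $\kappa/3$ cannot be replaced in Theorem~\ref{thm:width} by $\vartheta\kappa$ with $\vartheta>1/2$.
\end{proposition}

\begin{proof}
The function $K_\ph(a)=(1+c\cos a)/(\cos a+c)^2$ is smallest at $\cos a=1$. Take $p_n=(z^2+r^2)^n$. Then
\[
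\ph(D)p_n(z)=\tfrac12p_n(z+i)+\tfrac12p_n(z-i)+c\,p_n(z).
\]
Since $|r^2-1|<r^2$, the quotient $\ph(D)p_n/p_n$ tends to $c$ uniformly on a small disk centered at $0$. Hence $(\log|\ph(D)p_n|)''(0)=2n/r^2+o(1)$, which is positive for large $n$. This is impossible for a polynomial with only real zeros. The last claim follows by letting $c\to0$.
\end{proof}

\end{document}
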